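\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\std}{\mathrm{std}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On uniqueness and non-uniqueness of self-similar converging shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
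We study Guderley's converging shock problem for the non-isentropic Euler equations, in cylindrical and spherical symmetry, for all $\ga>1$. We prove that there is exactly one monotone self-similar solution and that it is analytic. We then find a sharp threshold $\ga_c\in(\frac53,2)$. For $\ga\le\ga_c$ there is no other solution. For every $\ga>\ga_c$ the admissible similarity exponents form an interval, and infinitely many of them give solutions that are analytic behind the shock. The proof rests on a monotonicity property of the phase portrait and on continuation to complex values of the exponent. It uses no computer assistance.
\end{abstract}

\tableofcontents

\section{Introduction}

A strong cylindrical or spherical shock running into a cold gas at rest accelerates and reaches the center in finite time. Guderley \cite{Gud} described the last stage of this motion by a self-similar solution, as did Landau and Stanyukovich \cite{Sta}. Its similarity exponent is not fixed by dimensional analysis. It is the eigenvalue of a nonlinear boundary value problem, and the basic questions are whether this eigenvalue exists and whether it is unique. We answer both for every ideal gas.

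For density $\rho$, radial velocity $u$ and sound speed $c$, the Euler equations with adiabatic index $\ga>1$ read
\begin{equation}\label{euler}
\rho_t+(\rho u)_r+\frac{m\rho u}{r}=0,\qquad
u_t+uu_r+\frac{(\rho c^2)_r}{\ga\rho}=0,\qquad
c_t+uc_r+kc\Big(u_r+\frac{mu}{r}\Big)=0 .
\end{equation}
Here $k=\frac{\ga-1}{2}$, with $m=1$ in cylindrical and $m=2$ in spherical symmetry. Following \cite{Laz,JLS}, for $\la>1$ and $t<0$ we set
\[
x=\frac{t}{r^\la},\qquad u=-\frac{r}{\la t}V(x),\qquad c=-\frac{r}{\la t}C(x),\qquad \rho=R(x).
\]
Then \eqref{euler} reduces to
\begin{equation}\label{ode}
\la xD\,V'=-G,\qquad \la xD\,C'=-F,
\end{equation}
where
\begin{align*}
D&=(1+V)^2-C^2,\\
G&=C^2\Big[(m+1)V+\frac{2(\la-1)}{\ga}\Big]-V(1+V)(\la+V),\\
F&=C\Big\{C^2\Big[1+\frac{\la-1}{\ga(1+V)}\Big]-(1+mk)(1+V)^2+\big[mk+(\la-1)(k-1)\big](1+V)-(\la-1)k\Big\}.
\end{align*}
The density is recovered from $(1+V)R'/R+V'=(m+1)V/(\la x)$. The shock is at $x=-1$, and $(V,C,R)=(0,0,1)$ ahead of it. The Rankine--Hugoniot conditions give $R(-1)=\frac{\ga+1}{\ga-1}$ and
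\begin{equation}\label{P1}
(V,C)(-1)=P_1=(V_1,C_1)=\Big(-\frac1{k+1},\frac{\sqrt{\ga k}}{k+1}\Big).
\end{equation}

\begin{definition}
A \emph{profile} with exponent $\la>1$ is a solution $(V,C)\in C^1([-1,0))$ of \eqref{ode}--\eqref{P1}, with $C>0$ and $1+V>0$, such that $V/x$ and $C/x$ have finite limits as $x\to0$. It is \emph{monotone} if $V$ is nondecreasing, and \emph{analytic} if it is real analytic on $[-1,0]$.
\end{definition}

The condition at $x=0$ says that $u$ and $c$ are finite for $r>0$ at the time of collapse. Since $D(P_1)<0<D(0,0)$, a profile has to cross the sonic line $D=0$, and it can do so only where $F=G=0$. This requirement restricts $\la$.

\begin{theorem}[Informal statement]
Let $m\in\{1,2\}$. For every $\ga>1$ there is exactly one monotone profile, and it is analytic. There is $\ga_c=\ga_c(m)\in(\frac53,2)$ such that this is the only profile if $\ga\le\ga_c$, while for every $\ga>\ga_c$ there are analytic profiles with infinitely many different exponents.
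\end{theorem}

The full statement is Theorem \ref{main}. The closest earlier result is that of Jang, Liu and Schrecker \cite{JLS}. They constructed a monotone analytic profile for $\ga\in(1,3]$ and proved that its exponent is unique for $\ga\le\ga_\star\approx1.7$. Their uniqueness argument applies at one of the two possible sonic points, called $P_6$. For $\ga\ge2$ they showed that the solution uses the other one, $P_8$, and there uniqueness was left open. We remove both restrictions on $\ga$. We also show that the unconditional statement, that analyticity determines the exponent, holds if and only if $\ga\le\ga_c$.

Part of this picture was predicted long ago by phase plane and numerical studies. The change of sonic point, and an interval of exponents beyond it, appear in Brushlinskii--Kazhdan \cite{BK} and Lazarus \cite{Laz}; see also \cite{VF,ZR}. The numerical thresholds in \cite{Laz} are about $1.909$ for $m=1$ and $1.870$ for $m=2$. Analyticity at the sonic point is a traditional selection rule, associated with Gel'fand and Butler. The possibility of further analytic passages through a node at isolated exponents is also classical, in particular for collapsing cavities \cite{BK,Hun,Laz}. We know of no earlier proof that such converging shocks exist, or that the threshold is a single value.

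Recent rigorous work on the Guderley solution treats its validity as a weak solution \cite{JT}, its reflection \cite{JLS2}, its formation from shock-free data \cite{CSV}, and its radial stability for $m=2$ and $\ga\le\frac53$ \cite{Cia}. Our non-monotone analytic profiles cross the sonic line by the mechanism that Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} used for smooth isentropic implosions (see also \cite{BCG}), and that Kristiansen and Szmolyan \cite{KS} studied for general saddle-nodes. The infinite families in \cite{MRRS,KS} require that a certain Stokes constant not vanish. We avoid this condition, which is why no value of $\ga$ is excluded. Isentropic implosions of this type are unstable to shock formation \cite{CRS}. We make no claim about the stability of our profiles.

\section{Sonic points in the phase portrait and main result}

From now on $m\in\{1,2\}$ and $\ep=1/m\ge\frac12$. The letters used above for physical variables, apart from $x$, are free for other purposes.

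\subsection{Triple points and normalized variables}

A point of the sonic line $C=1+V$ with $-1<V<0$ can be written as
\[
P_*=P_*(a)=\Big(-\frac a{1+a},\frac1{1+a}\Big),\qquad a>0 .
\]
We have $G(P_*)=0$ exactly when
\begin{equation}\label{lam}
\la=\la(a):=1+\frac{mb}{1+a}=1+\frac{m\ga}{\ga+2+\ga a+2/a},\qquad b:=\frac{\ga a}{2+\ga a},
\end{equation}
and then $F(P_*)=0$ as well. Let $a_M=\sqrt{2/\ga}$. The function $\la(a)$ increases on $(0,a_M]$, and $\la(a)=\la(a')$ for $a'=a_M^2/a$. In the notation of \cite{Laz,JLS}, $P_*=P_6$ if $a\ge a_M$ and $P_*=P_8$ if $a\le a_M$. We use $a$ as the shooting parameter, so that the two branches become one.

Given $a$, take $\la=\la(a)$ and put
\[
U=-(1+a)V,\quad W=(1+a)(1+V),\quad S=(1+a)C,\quad X=1-W=U-a,\quad \Delta=S^2-W^2 .
\]
Then $P_*$ is the point $(X,S)=(0,1)$, and $X>0$ lies to its left in the $(V,C)$ plane. We call $\{\Delta>0\}$ subsonic and $\{\Delta<0\}$ supersonic. The shock point is
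\[
X_1=\frac{1-ka}{k+1},\qquad U_1=\frac{1+a}{k+1},\qquad W_1=kU_1,\qquad S_1=(1+a)C_1,\qquad S_1^2=\ga W_1U_1 .
\]
With $s=-\log(-x)$, system \eqref{ode} becomes
\begin{equation}\label{flow}
\frac{d}{ds}(X,S)=-\frac{m}{\la\Delta}\,\cL,\qquad \cL:=(\cG,S\cF),
\end{equation}
where $\cG=-(1+a)^3G/m$ and $\cF=(1+a)^2F/(mC)$. Thus a profile follows $-\cL$ while subsonic and $\cL$ while supersonic. We also regard $\cL$ as a derivation. Define
\begin{gather*}
g=\ep U+X+ab,\qquad \kappa=\ep+k(1+\ep),\qquad \sigma=1-b-ab=\frac{2-\ga a^2}{2+\ga a},\\
h=\ep+\frac b\ga-ka(\ep+b)=\ep\,\frac{2+(m+1)a(1-\ga ka)}{2+\ga a}.
\end{gather*}

\begin{lemma}
We have
\begin{gather}
\cG=g\Delta+WX(\sigma-X)=\ep U\Delta+XS^2+b(aS^2-UW)=gS^2-UW(\ep W+b),\label{G}\\
\cF=\Big(\ep+\frac b{\ga W}\Big)\Delta+kX(\sigma-X),\label{F}\\
W\cF-k\cG=(h-\kappa X)\Delta .\label{FG}
\end{gather}
Consequently $E:=SW^k$ and $\Delta$ satisfy
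\begin{equation}\label{E}
\cL\log E=\frac{(h-\kappa X)\Delta}{W},\qquad \cL\Delta\big|_{\Delta=0}=2(k+1)W^2X(\sigma-X).
\end{equation}
\end{lemma}

\begin{proof}
Substitution gives
\[
\cG=\ep U\Delta+\Big(U-\frac{2b}\ga\Big)S^2-bUW,\qquad \cF=\ep\Delta+\frac{bS^2}{\ga W}+kU(W-b)-bW .
\]
Now use $2b/\ga=a(1-b)$ and $b(1-1/\ga)=ka(1-b)$ to get \eqref{G} and \eqref{F}. The rest follows from these.
\end{proof}

The equilibria of $\cL$ with $S,W>0$ therefore lie over $X=0$, over $X=\sigma$, and over $X=X_4:=h/\kappa$. The second is the triple point $P_*(a')$, and the third is the point $P_4$ of \cite{JLS}. By \eqref{FG}, $(h-\kappa X)/(1+a)$ depends only on $V$ and $\la$. Evaluating it at $P_*(a')$ gives
\begin{equation}\label{dual}
\kappa(X_4-\sigma)=\frac{1+a}{1+a'}\,h(a').
\end{equation}

The function $h$ has one positive zero $a_g$. It is simple, $h>0$ on $(0,a_g)$, and $a_g<1/k$. We define $a_c$ and $a_0>0$ by
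\[
a_c=\min\{a_M,a_g\},\qquad a_0(1+a_0)=\frac{k+1}{\ga k}.
\]
Then $1/\ga<a_0<1/k$, and $a\ge a_0$ is equivalent to $\ga aW_1\ge1$.

\subsection{Main result and outline of the method}

\begin{theorem}\label{main}
Let $m\in\{1,2\}$ and $\ga>1$.

(i) There is exactly one monotone profile. It is analytic, $V$ is strictly increasing and $C$ is strictly decreasing. Its sonic point is $P_*(a_\std)$ with $a_0<a_\std<a_g$. Its exponent $\la_\std=\la(a_\std)$ is a real analytic function of $\ga$.

(ii) There is $\ga_c\in(\frac53,2)$, depending on $m$, such that $a_\std-a_M$ has the sign of $\ga_c-\ga$. Thus the sonic point is $P_6$ for $\ga\le\ga_c$ and $P_8$ for $\ga\ge\ga_c$.

(iii) If $\ga\le\ga_c$, there is no other profile, for any $\la>1$.

(iv) If $\ga>\ga_c$, the set of exponents of profiles is the nonempty interval $[\la_\std,\la(a_c))$. The exponent $\la_\std$ has one profile, and every other exponent in the interval has a continuum of them.

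(v) If $\ga>\ga_c$, there is a sequence $\la_j\nearrow\la(a_c)$ such that each $\la_j$ is the exponent of an analytic profile.
\end{theorem}

In Section \ref{sec:sep} we construct the separatrix that enters $P_*$ along the fast (secondary) direction. In Section \ref{sec:left} we show that, in the normalized variables, it moves monotonically with $a$. Differentiating the slope field in the parameter is the method used at $P_6$ in \cite{JLS}. The new point is the normalization, which freezes the sonic point and gives a sign at $P_8$ too. Two of our barriers, $aS^2=U$ and $a_MS=U$, are the curves $B_k$ and $B_s$ of \cite{JLS}. Section \ref{sec:right} continues solutions to the origin.

Section \ref{sec:slow} proves (v). As $a\nearrow a_c$, the node $P_8$ merges with a saddle and passes through infinitely many resonances. The lack of analyticity of their connecting orbit at the node is measured by a bounded holomorphic function of a complex parameter in a half-plane. Such a function either has sparse zeros or vanishes identically. Sparse zeros yield analytic profiles. Identical vanishing is ruled out by continuation to $\la=1$, where a short computation gives a contradiction. Sectorial continuation of separatrices is a standard tool for unfolded saddle-nodes \cite{Glu,RT}; we prove what we need of it.

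Besides invariant manifold theory, we use three classical results.

\smallskip\noindent\textbf{(BB)} (Briot--Bouquet \cite{Hil}.) Let $\Psi(X,w)$ be analytic, with $\Psi(0,w_0)=0$ and $\Psi_w(0,w_0)\notin\{0,1,2,\dots\}$. Then $Xw'=\Psi$ has a unique analytic solution with $w(0)=w_0$. It depends analytically on parameters.

\smallskip\noindent\textbf{(PD)} (Poincar\'e--Dulac with parameters \cite{Arn,Bru}.) Suppose that a real analytic family of planar vector fields has an equilibrium whose eigenvalues at $a=a_*$ are positive, with ratio $A(a_*)\ge1$. Then there are local coordinates, analytic also in $a$ near $a_*$, in which the field is linear, unless $A(a_*)=n\ge2$ is an integer. In that case it can be put in the form $\mu(a)\big(u\partial_u+(A(a)v+\varrho(a)u^n)\partial_v\big)$.

\smallskip\noindent\textbf{(H)} (\cite{Dur}.) Let $f\not\equiv0$ be bounded and holomorphic in a half-plane $\Re w>M$. Then its large real zeros satisfy $\sum1/w_j<\infty$, and $f$ is not $O(e^{-c|w|})$, $c>0$, on any vertical line of the half-plane.

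\section{The separatrix at a sonic point}\label{sec:sep}

In this section $0<a<1/k$, that is, $X_1>0$. Let $\cQ_+=\{0<X<1,\ S>1\}$. Since
\[
\cG=\ep U\Delta+X(S^2-bW)+ab(S^2-W),
\]
we have $\cG>0$ on $\cQ_+$ and on $\{X=0,\ S>1\}$. On $S=1$ we have
\[
\cF=X\Lambda(W),\qquad \Lambda(W)=(1+W)\Big(\ep+\frac b{\ga W}\Big)+k(\sigma-X).
\]
Lemma \ref{A1} shows that
\begin{equation}\label{Lam}
\Lambda>0\text{ for }W\ge W_1;\qquad \Lambda>0\text{ for all }W>0\text{ if }\ga\le4;\qquad X_1<\sigma\text{ if }\ga\ge4 .
\end{equation}
As $\cF$ increases with $S$, it is positive on $\cQ_+\cap\{X\le X_1\}$ and negative on $\{X<0,\ 0<S\le1\}$.

The linearization of $\cL$ at $P_*$ is
\begin{equation}\label{J}
J=\begin{pmatrix}2a(\ep+b)+\sigma&2a(\ep+b)\\ 2(\ep+b/\ga)+k\sigma&2(\ep+b/\ga)\end{pmatrix},\qquad \det J=2\sigma h .
\end{equation}
Its entries are positive, because $J_{11}=2\ep a+1-b+ab$ and $J_{21}=\Lambda(1)$. So its eigenvalues are real and satisfy $\mu_+>|\mu_-|$. The \emph{fast} eigenvector is $(1,w_*)$ with $w_*>0$. The \emph{slow} eigenvector has components of opposite signs. Since $J(1,-1)^T=\sigma(1,k)^T$, the slow direction is tangent to the sonic line only if $\sigma=0$.

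\begin{lemma}\label{sep}
There is an analytic invariant curve $S=S_a(X)$ through $P_*$ with slope $w_*$, called the separatrix. It is defined and increasing on a neighborhood of $[0,X_1]$, and it depends analytically on $(a,\ga)$. Every orbit that tends to $P_*$ within $\cQ_+$, or with limiting slope $w_*$, lies on it. Moreover:

(a) Let $B$ be analytic on $[0,\bar X]\subset[0,X_1]$, with $B(0)=1$ and $B'>0$. If $(S\cF-B'\cG)/X$ has a strict constant sign on the graph of $B$, including at $X=0$, then $S_a-B$ has that sign on $(0,\bar X]$.

(b) Let $a$ and $\ga$ depend analytically on a parameter. If the parameter derivative of $S\cF/\cG$ at fixed $(X,S)$ has a strict constant sign along the separatrix for $0<X\le X_1$, then so does that of $S_a(X)$, and the signs agree. The same holds with $X/a$ as the independent variable.
\end{lemma}

\begin{proof}
Put $S=1+wX$. The orbit equation becomes $Xw'=\Psi(X,w):=S\cF/\cG-w$, where $\Psi$ is analytic near $\{X=0,\ w\ge0\}$ and
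\[
\Psi(0,w)=\frac{J_{21}+J_{22}w}{J_{11}+J_{12}w}-w .
\]
This is positive for $0\le w<w_*$ and negative for $w>w_*$, and $\Psi_w(0,w_*)=\mu_-/\mu_+-1<0$. So (BB) gives the local curve. It extends to $X_1$ because $\cF/\cG$ is positive and bounded on $\cQ_+\cap\{\eta\le X\le X_1\}$ for each $\eta>0$.

In $\cQ_+$ near $P_*$, both $\cF$ and $\cG$ are comparable to $X+S-1$. Hence $w$ stays in a compact subset of $(0,\infty)$ along an orbit tending to $P_*$ there. The sign of $\Psi(0,\cdot)$ then forces $w\to w_*$. Two solutions with this limit coincide, since $\Psi_w<0$ would otherwise make their difference grow as $X\to0$.

In (a), the hypothesis at $X=0$ gives the sign of $\Psi(0,B'(0))$, which is that of $w_*-B'(0)$. The hypothesis for $X>0$ excludes a first crossing. In (b), the parameter derivative $\dot w$ is bounded at $X=0$ and solves $X\dot w'=\Psi_w\dot w+\dot\Psi$, with $\Psi_w<0$ near $X=0$. Therefore
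\[
\dot w(X)=\int_0^X\exp\Big(\int_Y^X\Psi_w\frac{dt}{t}\Big)\dot\Psi(Y)\,\frac{dY}{Y}.\qedhere
\]
\end{proof}

On the parabola $aS^2=U$ we have $\Delta=X(1/a+1+W)$, and \eqref{G}--\eqref{F} give
\begin{equation}\label{Theta}
\cL(aS^2-U)=2U\cF-\cG=UX\Theta,\qquad \Theta=\ep(1+W)+\frac{2b+\ep-1}{a}+b+U\Big(\frac{1-b}{W}-2k\Big).
\end{equation}
By Lemma \ref{A2}, $\Theta>0$ for $W_1\le W\le1+a$ when $1/\ga\le a<1/k$. For such $a$, Lemma \ref{sep}(a) yields
\begin{equation}\label{par}
w_*>\frac1{2a},\qquad aS_a(X)^2>U\quad\text{for }0<X\le X_1 .
\end{equation}

\section{Solving to left}\label{sec:left}

Define the shooting function
\[
\Phi(a)=S_a(X_1)-S_1,\qquad 0<a<1/k .
\]
It is analytic in $(a,\ga)$, and it vanishes exactly when the separatrix passes through $P_1$.

\subsection{Existence and uniqueness of the connection for all $\ga$}

\begin{lemma}\label{low}
$\Phi(a)>0$ for $0<a\le a_0$.
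\end{lemma}

\begin{proof}
If $1/\ga\le a\le a_0$, then \eqref{par} gives $S_a(X_1)^2>U_1/a\ge\ga W_1U_1=S_1^2$.

Let $a<1/\ga$. Then $S_1^2<(1+1/\ga)^2C_1^2=2-2/\ga$, which settles the case $\ga\le2$. For $\ga>2$, put $\beta=\ga-2$, and note that $X_1>1/\ga$ and $b<\frac13$. Consider the curve $S^2=1+\beta X$ for $0\le X\le1/\ga$. On it,
\[
aS^2-UW=X\big(a(\ga-1)-W\big)\le0,\qquad \beta U<S^2,\qquad \Delta=X(\beta+1+W).
\]
So \eqref{G} gives $\beta\cG\le S^2(\ep\Delta+\beta X)$. Using \eqref{F} and $\sigma-X=W-b(1+a)\ge\frac{2\beta}{3\ga}$, we get
\[
\frac{2S^2\cF-\beta\cG}{XS^2}\ge\frac{\beta+1}2+\frac{2\beta(\ga-1)}{3\ga}-\beta=\frac12+\frac{(\ga-2)(\ga-4)}{6\ga}>0 .
\]
By Lemma \ref{sep}(a), $S_a(X_1)^2>1+\beta/\ga=2-2/\ga>S_1^2$.
\end{proof}

\begin{lemma}\label{high}
$\Phi(a)<0$ for $a_g\le a<1/k$.
\end{lemma}

\begin{proof}
Put $t=ka<1$. Since $h\le0$ and $m\le2$, we have $\ga ka^2\ge a+\frac23$, that is, $t^2-\frac13\ge(t-\frac13)/\ga$. This forces $t>\frac13$, and then $t>1/\sqrt3$. In particular $\ga a>1$.

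By \eqref{par}, $a\Delta>X$ on the separatrix. As $\sigma<1-b$, it follows that
\[
\cG=(1+\ep)U\Delta-a(1-b)\Delta+WX(\sigma-X)\le(1+\ep)U\Delta .
\]
From \eqref{FG}, $h\le0$ and $\kappa\ge k(1+\ep)$ we obtain
\[
\frac{d\log S_a}{dX}=\frac kW+\frac{(h-\kappa X)\Delta}{W\cG}\le\frac kW\Big(1-\frac XU\Big)=\frac{t}{UW}.
\]
Integration gives $(1+a)\log S_a(X_1)\le t\log(1/t)$. By Lemma \ref{A3}, this is less than $(1+a)\log S_1$.
\end{proof}

The next proposition is the key to uniqueness.

\begin{proposition}\label{mono}
$\Phi'(a)<0$ for $a_0\le a<1/k$.
\end{proposition}

\begin{proof}
Let $q=\ga a^2/2$, so that $ab=(1-b)q$. Differentiate \eqref{G} and \eqref{F} at fixed $(X,S)$, using $a\partial_ab=b(1-b)$. This gives
\[
a\partial_a\cG=(1-b)(\cG+T_G),\qquad a\partial_a\cF=(1-b)(\cF-T_F),
\]
where
\[
T_G=\ep(q-X)\Delta+q(S^2-W)-XS^2,\qquad T_F=\ep\Delta+kX(q+W).
\]
Hence, for any number $\theta$,
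\begin{equation}\label{rot}
a\,\partial_a\frac{\cF}{\cG}=-\frac{1-b}{\cG^2}\Big[\cF\,(T_G+\theta\cG)+\cG\,(T_F-\theta\cF)\Big].
\end{equation}
We choose $\theta=\max\{0,1-(k+1)q\}$ and show that both parentheses are positive on the separatrix for $0<X\le X_1$.

First,
\[
T_G+\theta\cG=\ep\Delta(q-X+\theta U)+\big[(q-(1-\theta)X)S^2-qW\big]+\theta b(aS^2-UW).
\]
We have $q-(1-\theta)X\ge q(1-(k+1)X)\ge qka>0$, so the first term is positive. The last term is nonnegative by \eqref{par}. By \eqref{par} again, the square bracket is at least
\[
\frac qa\big[(1-(k+1)X)U-aW\big]=\frac qa(k+1)X(U_1-U)\ge0 .
\]

Second,
\[
T_F-\theta\cF=\Delta\Big((1-\theta)\ep-\frac{\theta b}{\ga W}\Big)+kX\big(q+W-\theta(\sigma-X)\big).
\]
The last term is positive because $\sigma-X<W$. It remains to check that the coefficient of $\Delta$ is nonnegative, which is clear if $\theta=0$. Let $\theta>0$, so that $(1-\theta)\ep\ge(k+1)q/2$. Since $a\ge a_0$, we have $1/(\ga W)\le a$ and $b>\frac13$. So $\theta b/(\ga W)\le\frac23\theta q$, and it suffices to have $3(k+1)\ge4\theta$. This holds if $k\ge\frac13$. If $k<\frac13$, then $a\ge a_0>1$, so $q>\frac12$ and $\theta<\frac12$, and it holds again.

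By \eqref{rot} and Lemma \ref{sep}(b), $\partial_aS_a(X)<0$ on $(0,X_1]$. Finally, $S_a$ increases with $X$, while $X_1$ decreases and $S_1$ increases with $a$.
\end{proof}

By these three results, $\Phi$ has exactly one zero $a_\std$. It is simple and lies in $(a_0,a_g)$, and $\Phi(a)$ has the sign of $a_\std-a$. By the implicit function theorem, $a_\std$ is analytic in $\ga$.

\subsection{The transition from $P_6$ to $P_8$}

\begin{proposition}\label{crit}
There is $\ga_c\in(\frac53,2)$ such that $a_\std-a_M$ has the sign of $\ga_c-\ga$.
\end{proposition}

\begin{proof}
The inequality $a_M<a_0$ is equivalent to $2+\sqrt{2\ga}<\frac{\ga+1}{\ga-1}$. It holds for $\ga\le\frac53$, so $a_\std>a_M$ in that range.

For the rest of the proof let $a=a_M$. Then $\sigma=0$, $b=1/(1+a)$ and $\ga=2/a^2$. Let $\ga\ge2$. If $a\ge1/k$, then $a_\std<a_M$. Otherwise, on the line $aS=U$,
\[
U\cF-\cG=U^2X\Big(\frac1{2W}-\ga+\frac12\Big),
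\]
and the last factor is negative for $W\ge W_1>\frac13$. Lemma \ref{sep}(a) gives $S_a(X_1)<U_1/a=S_1/\sqrt{\ga-1}\le S_1$. So $a_\std<a_M$ for all $\ga\ge2$.

It remains to show that $\Phi(a_M)$ is strictly decreasing in $\ga\in[\frac53,2]$. There $1\le a<1.1$ and $X_1\le\frac12$. Put $\xi=X/a$ and $\omega=\xi^2/\Delta$. The separatrix solves $d\log S/d\xi=N/M$, with the positive functions
\[
N=\frac{\cF}{\Delta}=\ep+\frac{a^2b}{2W}-\Big(1-\frac{a^2}2\Big)\omega,\qquad M=\frac{\cG}{a\Delta}=\ep(1+\xi)+\xi+b-aW\omega .
\]
Differentiate in $a$ at fixed $(\xi,S)$, with $\ga=2/a^2$. Then $\partial_aW=-\xi$ and $\partial_a\omega=-2W\xi\omega/\Delta$, so $\partial_aN>0$. Since $\Delta\ge X(1+W)\ge2XW$,
\[
\partial_aM=-b^2-(W-X)\omega+\frac{2W^2X\omega}{\Delta}\le-b^2+X\omega\le-b^2+\frac{X^2}{1+W}\le-\frac1{2.1^2}+\frac16<0 .
\]
By Lemma \ref{sep}(b), the height of the separatrix at fixed $\xi$ increases with $a$, and so decreases with $\ga$. The shock is at $\xi=\frac{2+\sqrt{2\ga}}{\ga+1}-1$, which decreases with $\ga$. Finally, $S_1=(\sqrt\ga+\sqrt2)\sqrt{2(\ga-1)}/(\ga+1)$ increases on $[\frac53,2]$.
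\end{proof}

\subsection{All other connections}

For $a>0$, let $T(a)$ be the forward orbit of $-\cL$ from $P_1$. We use the subsonic regions
\[
\cR_+=\{0<X<1,\ W<S<1\},\qquad \cR_-=\{X<0,\ S>W\}.
\]

\begin{lemma}\label{node}
If $a_\std<a\le a_c$, then $T(a)$ is subsonic, enters $\cR_-$, and tends to $P_*$ there, tangent to the slow direction.
\end{lemma}

\begin{proof}
Since $\Phi(a)<0$, the orbit starts above the separatrix. In $\cQ_+$ the coordinate $X$ decreases, and by Lemma \ref{sep} the orbit cannot tend to $P_*$. So it crosses $X=0$ with $S>1$. As $\sigma\ge0$, the field $-\cL$ points into $\cR_-$ along both edges, by $\cG>0$ and \eqref{E}. As $h\ge0$, the function $E$ strictly decreases in $\cR_-$, and its sublevel sets there are bounded. The limit set is thus an invariant subset of the sonic edge, which must be $P_*$. The fast direction does not lie in the closure of $\cR_-$.
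\end{proof}

\begin{proposition}\label{class}
The first sonic point of any profile is $P_*(a)$ for some $a>0$ with $\la=\la(a)$. Either $a=a_\std$, or else $a_\std<a<a_c$ and the profile is not monotone.
\end{proposition}

\begin{proof}
Let $x_s$ be the first zero of $D$. Since the profile is $C^1$, we have $F=G=0$ there. On $V=0$ we have $G>0$, and so $V'<0$ when $D<0$. Hence $V<0$ on $[-1,x_s]$. The sonic point is therefore some $P_*(a)$, and $T(a)$ tends to it while remaining subsonic.

\underline{Case 1: $a<a_\std$.} Then $h>0$, and $T(a)$ starts below the separatrix. By Lemma \ref{sep} it enters $\cR_+$, or starts there. It cannot leave through $S=1$, by \eqref{Lam}. For $\ga\ge4$ we use here that $\cG>0$ on $\cR_+\cap\{X<\sigma\}$, so that $X\le X_1$ throughout. In $\cR_+$ we have $E<1$, and near $P_*$ the function $E$ decreases along $-\cL$ by \eqref{E}. Since $E(P_*)=1$, this is a contradiction.

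\underline{Case 2: $a>a_\std$.} If $a<1/k$, the orbit enters $\cR_-$ as in Lemma \ref{node}. If $a\ge1/k$, it starts with $X\le0$. In both cases it then stays in $\cR_-$, because $\cG>0$ on $\{X=0,\ S>1\}$. If $\sigma<0$, then $\cG>0$ in $\cR_-$ near $P_*$, so $X$ moves away from $0$. If $h<0$, then $E>1$ increases near $P_*$. Hence $\sigma\ge0$ and $h\ge0$, that is, $a\le a_c$. The coordinate $X$ goes from $X_1>0$ to negative values and back to $0$, so $V$ is not monotone.

It remains to exclude $a=a_c$ in Case 2. By \eqref{flow} and \eqref{E},
\begin{equation}\label{Es}
\frac{d\log E}{ds}=-\frac m\la\,\frac{h-\kappa X}{W}.
\end{equation}
In $\cR_-$ we have $\log E\ge(k+1)\log(1+|X|)$. If $h=0$, then \eqref{Es} gives $\frac{d}{ds}\log E\ge-\mathrm{const}\cdot\log E$, so $P_*$ is not reached at finite $s$.

Suppose instead that $h>0=\sigma$. Then $2k<a_M+1$, so $\ga<4$. By \eqref{Es}, the derivative of the profile at $x_s$ is nonzero. By Lemma \ref{node} it is a positive multiple of $(1,-1)$. So just after $x_s$ we have $X>0$, $S<1$ and $dX/ds>0$. At such points $\Delta\le0$ would give $\cG=g\Delta-WX^2<0$, contradicting \eqref{flow}. Thus the profile is in $\cR_+$. It must return to the sonic line, and the only triple point is $P_*$. This is impossible by the argument of Case 1.
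\end{proof}

\section{Solving to right}\label{sec:right}

We first record how to pass through $P_*$. Let $e$ be an eigenvector of $J$ that is transverse to the sonic line and has eigenvalue $\mu>0$. Along any orbit that tends to $P_*$ tangent to $\pm e$,
\begin{equation}\label{glue}
\cL/\Delta\longrightarrow\mu e/d\Delta(e)\ne0 .
\end{equation}
So by \eqref{flow}, a subsonic and a supersonic orbit with this tangent join at finite $s$ to form a $C^1$ solution. If they lie on one analytic curve, the solution is analytic, because $\cL$ and $\Delta$ both have simple zeros on that curve.

\begin{lemma}\label{origin}
Let $1/\ga\le a<1/k$ and $\cQ_-=\{X<0,\ S>0,\ aS^2<U\}$. A solution that enters $\cQ_-$ stays there, with $V$ strictly increasing and $C$ strictly decreasing. It reaches the origin at $x=0$ and is analytic there. In particular, this applies to the separatrix for $X<0$ and to the orbits through $(0,S)$ with $0<S<1$.
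\end{lemma}

\begin{proof}
In $\cQ_-$ we have $S<1<W$, so $\Delta<0$ and $\cF<0$. By the second expression in \eqref{G}, $\cG<0$ on $\overline{\cQ_-}$ except at $P_*$ and at the origin $U=S=0$. The line $S=0$ is invariant, and by \eqref{Theta} the field $\cL$ points inward along the parabola. So the orbit stays in $\cQ_-$ and tends monotonically to the origin.

Near the origin, \eqref{ode} reads $x(V,C)'=(V,C)+O(V^2+C^2)$. By (PD) it is analytically equivalent to its linear part. So the origin is reached at $x=0$, and the solution is analytic there. The last assertion follows from \eqref{par} and from $\cG<0$ on $\{X=0,\ 0<S<1\}$.
\end{proof}

Now let $0\le a<a_c$. All formulas for $\cL$ are analytic at $a=0$, and this value will be needed in Section \ref{sec:cont}. By \eqref{J}, $P_*$ is a repelling node of $\cL$. Put
\[
X_s=\min\{\sigma,X_4\}\in(0,1),\qquad \cE=\{0<X<X_s,\ \cG>0,\ \Delta<0\}.
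\]
By \eqref{dual}, $\sigma=X_4$ occurs only if $a_g>a_M$, and then only at $a=a_t:=a_M^2/a_g$. There $\sigma-X_4$ has a simple zero.

\begin{lemma}\label{eye}
The region $\cE$ is forward invariant under $-\cL$, and its orbits tend to $P_*$. For $a>0$ they are tangent to the slow direction. If $a\ne a_t$, the equilibrium over $X_s$ is a hyperbolic saddle. The branch $\Gamma(a)$ of its stable manifold for $\cL$ that lies in $X<X_s$ is contained in $\cE$. It is a graph over $(0,X_s)$ and depends analytically on $a$.
\end{lemma}

\begin{proof}
Let $0<X<X_s$. On $\Delta=0$ we have $\cL\Delta>0$ by \eqref{E}. On $\cG=0$ we have $\Delta<0$, hence $\cF<0$ by \eqref{FG}, hence $\cL\cG=2gS^2\cF<0$. This gives invariance. Along $-\cL$ the coordinate $X$ decreases, and the only compact invariant subset of $\overline\cE\cap\{X<X_s\}$ is $P_*$. For $a>0$ the fast direction does not lie in $\{X\ge0,\ \Delta\le0\}$.

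By \eqref{FG}, the determinant of the linearization at an equilibrium is $S/W$ times the Jacobian of $(\cG,(h-\kappa X)\Delta)$. That Jacobian equals $-2SW\sigma(h-\kappa\sigma)<0$ if $X_s=\sigma<X_4$, and $2gS\kappa\Delta<0$ if $X_s=X_4<\sigma$. So we have a saddle. Its eigenvectors are not vertical, since $\cG_S>0$.

Take orbits of $-\cL$ starting at points of $\cE$ that tend to the saddle, and take a limit point of their crossings with $X=X_s/2$. The orbit of this point stays in $\overline\cE$ for all time and tends to the saddle under $\cL$. It is therefore $\Gamma(a)$.
\end{proof}

\begin{lemma}\label{below}
Let $a_\std<a<a_c$ and $a\ne a_t$. An orbit of $\cL$ that leaves $P_*$ into $X>0$ below $\Gamma(a)$ stays supersonic and enters $\cQ_-$.
\end{lemma}

\begin{proof}
On $X=X_s$ below the saddle we have $\cG<0$. So the orbit can leave the region under $\Gamma(a)$ only through $\{X=0,\ 0<S<1\}$. Suppose that it never leaves. By \eqref{E}, $E$ decreases to a limit $E_\infty<1$. If $E_\infty=0$, the limit set lies in $S=0$, which is impossible since $\cG<0$ there. If $E_\infty>0$, the limit set lies in $X=X_s$, so it is the saddle. Then the orbit is $\Gamma(a)$, a contradiction.
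\end{proof}

\section{Analytic passage along the slow direction}\label{sec:slow}

Throughout this section $\ga>\ga_c$, so that $a_\std<a_c$. We look for values of $a$ such that $T(a)$ continues analytically through $P_*$ and the continuation lies below $\Gamma(a)$.

\subsection{Reduction near merging equilibria}\label{sec:red}

Where $g>0$, use $v=\cG$ as a coordinate in place of $S$. By \eqref{G} and \eqref{FG}, the orbit equation is
\[
v\frac{dv}{dX}=\alpha v+\beta v^2-2S_0^2\,\Pi,\qquad \Pi=\kappa X(\sigma-X)(X_4-X),\qquad S_0^2=\frac{UW(\ep W+b)}{g},
\]
with $\alpha$ and $\beta$ analytic in $(X,a)$. At an equilibrium, $\alpha$ is the trace of the linearization. It is positive at the triple points by \eqref{J}. Setting $v=\Pi Z$ gives
\begin{equation}\label{Z}
\Pi\frac{dZ}{dX}=\alpha-\frac{2S_0^2}{Z}+(\beta\Pi-\Pi')Z .
\end{equation}
At a multiple root of $\Pi$, the right side vanishes at $Z_0=2S_0^2/\alpha>0$, with positive derivative in $Z$. Put $y=Z-Z_0$. We claim that near $X=0$, $a=a_c$, equation \eqref{Z} takes the form
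\begin{equation}\label{model}
\xi(\de-\xi)\frac{dy}{d\xi}=y+N,\qquad N=N_y=0\ \text{ at the origin},
\end{equation}
with $\de>0$ for $a<a_c$, the node at $\xi=0$ and the saddle at $\xi=\de$.

\smallskip\noindent\emph{Type I: $a_M\ne a_g$.} Exactly one of $\sigma$ and $X_4$ vanishes at $a_c$, and the zero is simple. We take $(\xi,\de)$ to be a suitable positive constant times $(X,X_s)$. Then $N$ is real analytic in $(\xi,y,\de)$.

\smallskip\noindent\emph{Type II: $a_M=a_g$.} Both vanish simply, and \eqref{dual} gives $\sigma=2X_4+O((a-a_c)^2)$. The substitution
\[
X\mapsto X-\frac{\sigma-2X_4}{\sigma^2-2X_4^2}X^2
\]
is therefore analytic in $a$, and it makes the three roots of $\Pi$ equally spaced. After a translation and a scaling they are $t=-d,0,d$, and \eqref{Z} becomes $\frac12t(t^2-d^2)\,dy/dt=y+N(t,y,d)$. This is \eqref{model} with $\de=d^2$ and $\xi=d^2-t^2$. In this case $d=\sqrt\de$ is the principal root, and $t$ is continued along paths from the branch that equals $-d$ at the node. Analyticity at the saddle means analyticity in $t$.

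\smallskip
Choose a small $\eta>0$ and then $\eta'>0$ so that $|N|\le\eta/4$ and $|N_y|\le\frac14$ for complex $|y|\le\eta$ and $|\xi|,|\de|\le\eta'$. Introduce $\tau$ by
\begin{equation}\label{tau}
\xi=\frac{\de}{1-e^{\de\tau}},\qquad\text{so that}\qquad\frac{dy}{d\tau}=-(y+N).
\end{equation}
For $\de=0$ this means $\xi=-1/\tau$. Call a path in the $\tau$ plane \emph{admissible} if $|\xi|\le\eta'$ on it and its unit tangent has real part at least $\frac12$. Along such a path the disc $|y|\le\eta$ is forward invariant. Differences of solutions in the disc contract at rate at least $\frac14$ per unit length.

\begin{lemma}\label{sector}
Let $L$ be large, let $\de_0$ be small depending on $L$, and put $\Sigma=\{0<|\de|<\de_0,\ |\arg\de|<2\pi/3\}$. For $\de\in\Sigma$, equation \eqref{model} has a unique solution $y_s$ that is analytic at $\xi=\de$ with value in the disc. It continues, with $|y_s|\le\eta$, along the segment $-1/|\de|\le\tau\le-L$, and then along either broken line $-L\to\pm iL\to L$. Its value at $-L$, and its two values $y_\pm(\de)$ at $L$, are holomorphic in $\de\in\Sigma$.

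For real $\de$ we have $y_-=\overline{y_+}$. In that case the continuation giving $y_+$ is holomorphic, with $|y_s|\le\eta$, on
\[
\mathcal U=\{0\le\Im\tau\le\pi/\de,\ |\Re\tau|+\Im\tau\ge L\}.
\]
\end{lemma}

\begin{proof}
At $\xi=\de$ the equation $y+N=0$ has one root in the disc, and it satisfies $|y|\le\eta/4$. The exponent in (BB) is $-(1+N_y)/\de$, or twice this in Type II. It does not lie in $[0,\infty)$, because $|\arg(1+N_y)|<\pi/12$. This gives $y_s$, holomorphic in $\de$.

Let $\varphi=\arg\de$. We come in from infinity along the ray $\tau=-1/|\de|-re^{-i\varphi/2}$, $r\ge0$. On it, $\de\tau=-e^{i\varphi}-r|\de|e^{i\varphi/2}$. So $|\de\tau|\ge1$, and $|\de\tau|\le4$ wherever $\Re(\de\tau)\ge-1$. Hence $|\xi|=O(|\de|)$ on the ray, and $\xi\to\de$ at its far end. On the segment and the broken lines, $|\de\tau|\le1$, so $|\xi|=O(1/L)$. The whole path is therefore admissible. It varies continuously with $\de$, which proves holomorphy.

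For real $\de$, the set $\mathcal U$ is swept out by the admissible paths $\Im\tau=\max\{r,L-|\Re\tau|\}$, $0\le r\le\pi/\de$. All of them start at the saddle.
\end{proof}

For real $\de>0$, the upper edge $\Im\tau=\pi/\de$ of $\mathcal U$ corresponds to $0<\xi<\de$. There $y_s$ is real. It describes an analytic invariant curve through the saddle on which $\cG=\Pi Z>0$, so it describes $\Gamma(a)$.

The real half-line $\tau\ge L$ corresponds to $X<0$. By Lemma \ref{node}, $T(a_c)$ tends to $P_*$ along a center manifold. All center manifolds have the same Taylor series, given by the formal solution $Z=Z_0+O(X)$ of \eqref{Z}. So $y\to0$ along $T(a_c)$. Take $L$ so large that $|y|<\eta$ on this orbit at $\tau=L$, and then decrease $\de_0$. For $0<\de<\de_0$ the end of $T(a)$ is now a real solution $y_1(\tau)$, $\tau\ge L$, in the disc, and it depends continuously on $\de$.

\subsection{Crossing the resonances}

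Call $a$ \emph{regular} if, near $P_*$, the orbit $\Gamma(a)$ is the graph of a function of $X$ that is analytic at $X=0$.

\begin{proposition}\label{alt}
At least one of the following holds.

(a) Regular values are dense in some interval $(a_c-\eta_0,a_c)$, $\eta_0>0$.

(b) There are $a_j\nearrow a_c$ such that $T(a_j)$ continues through $P_*$ as an analytic graph over $X$, and the continuation lies below $\Gamma(a_j)$ for small $X>0$.
\end{proposition}

\begin{proof}
Let $0<\de<\de_0$. Let $y_n$ be the root of $y+N=0$ at $\xi=0$, let $\vartheta$ be the value of $1+N_y$ there, and put $\nu=\vartheta/\de$. The function $\vartheta$ is analytic in $\de$ or in $\sqrt\de$, and $\vartheta(0)=1$. So, for small $\de_0$, $\nu$ is strictly decreasing and $\nu\de\to1$ as $\de\to0$.

As $\tau\to+\infty$, $\xi$ decays exponentially. By contraction, every solution in the disc tends exponentially to $y_n$. The difference of two such solutions $u,v$ satisfies $(u-v)'=-(\vartheta+O(e^{-c\tau}))(u-v)$, with $c>0$ locally uniform in $\de$. Therefore
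\[
\cK(u,v)=\lim_{\tau\to\infty}e^{\vartheta\tau}(u-v)
\]
exists, and it vanishes only if $u=v$. It is continuous in $\de$ and in the data, and $\cK(u,v)+\cK(v,w)=\cK(u,w)$. For solutions defined in the right end of $\mathcal U$, the same argument shows that the limit is uniform in $\Im\tau$.

Regard $y_\pm$ as solutions on $\tau\ge L$, and put $\zeta(\de)=\cK(y_+,y_1)$. This function is continuous for all $\de\in(0,\de_0)$, including those with $\nu\in\mathbb N$. Since $2i\Im\zeta=\cK(y_+,y_-)$,
\begin{equation}\label{imz}
\Im\zeta(\de)=0\iff y_+(\de)=y_-(\de).
\end{equation}

If $\nu\notin\mathbb N$, then (BB) gives a real solution $y_{\rm an}$ that is analytic at $\xi=0$. Define the real numbers
\[
K_1=\cK(y_1,y_{\rm an}),\qquad K_\Gamma=\lim_{r\to\infty}e^{\vartheta r}(y_s-y_{\rm an})\big|_{\tau=r+i\pi/\de}.
\]
Thus $K_1=0$ means that $T(a)$ lies on the analytic curve, and $K_\Gamma=0$ means that $\Gamma(a)$ does. Since $\Pi>0$ on $(0,X_s)$ and $\cG_S>0$, the analytic curve lies below $\Gamma(a)$ when $K_\Gamma>0$. Comparing the two edges of $\mathcal U$ gives $\cK(y_+,y_{\rm an})=e^{i\pi\nu}K_\Gamma$. Hence $\zeta=e^{i\pi\nu}K_\Gamma-K_1$, that is,
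\begin{equation}\label{cot}
K_\Gamma=\frac{\Im\zeta}{\sin\pi\nu},\qquad K_1=\Im\zeta\,\cot\pi\nu-\Re\zeta .
\end{equation}

By Lemma \ref{sector}, $f(w)=(y_+-y_-)(1/w)$ is bounded and holomorphic for $\Re w>1/\de_0$. If $f\equiv0$, then \eqref{imz} and \eqref{cot} give $K_\Gamma=0$ whenever $\nu\notin\mathbb N$. This is (a).

Suppose that $f\not\equiv0$. By (H), the zeros of $\Im\zeta$ near $\de=0$ have a finite sum. On the interval $\{2n\le\nu\le2n+2\}$ we have $\de\sim1/(2n)$, and $\sum1/n=\infty$. So infinitely many of these closed intervals contain no zero of $\Im\zeta$. Fix one. By \eqref{cot}, $K_1$ tends to opposite infinities at the two ends of $\{2n<\nu<2n+1\}$, and likewise for $\{2n+1<\nu<2n+2\}$. So $K_1$ vanishes in both. The signs of $K_\Gamma$ on the two are opposite, so $K_\Gamma>0$ at one of these zeros. This gives (b).
\end{proof}

\subsection{Continuation to $\la=1$}\label{sec:cont}

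\begin{proposition}\label{nota}
Alternative (a) of Proposition \ref{alt} does not hold.
\end{proposition}

\begin{proof}
Suppose that it holds. Let $a_*\ge0$ be the least number such that regular values are dense in $(a_*,a_c)$. The ratio $A=\mu_+/\mu_->1$ is analytic on $(0,a_c)$ and tends to infinity at $a_c$. So it is an integer only at isolated points.

If $A(a_*)>1$, then (PD) puts the orbit equation near $P_*$, for $a$ near $a_*$, in the form
\[
u\frac{dv}{du}=A(a)v+\varrho(a)u^n .
\]
Here we set $\varrho=0$ and $n=0$ if $A(a_*)\notin\mathbb N$, and we choose $u>0$ on $\Gamma(a)$. Fix a small $\ell>0$, let $v_\ell(a)$ be the value of $v$ on $\Gamma(a)$ at $u=\ell$, and set
\[
\chi(a)=(n-A(a))\,v_\ell(a)-\varrho(a)\ell^n .
\]
For $A\notin\mathbb N$ the solutions are $v=\varrho u^n/(n-A)+Ku^A$. So such an $a$ is regular if and only if $\chi(a)=0$.

\underline{Case 1: $a_*>0$ and $a_*\ne a_t$.} By Lemma \ref{eye}, $\chi$ is analytic near $a_*$. It vanishes for $a>a_*$, hence on both sides of $a_*$. This contradicts the choice of $a_*$.

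\underline{Case 2: $a_*=a_t$.} Now the saddle changes from one equilibrium to the other. Near the double root $X=\sigma=X_4$, equation \eqref{Z} has the form \eqref{model} of Type I, with $(\xi,\de)$ a positive constant times $(\sigma-X,\sigma-X_4)$. For real $\de$, the saddle is at $\xi=\max\{0,\de\}$, and $\Gamma(a)$ lies on the side of larger $\xi$.

The substitution $(\xi,\de)\mapsto(\xi-\de,-\de)$ preserves the form of \eqref{model} and the variable $\tau$. So Lemma \ref{sector} gives two solutions of \eqref{tau}. One is analytic at $\xi=\de$ and is defined for $\de\in\Sigma$. The other is analytic at $\xi=0$ and is defined for $\de\in-\Sigma$. Let $Y^\pm(\de)$ be their values at $\tau=-L$. For real $\de$ with $\pm\de>0$, the value $Y^\pm(\de)$ gives a point of $\Gamma(a)$.

Both solutions stay in the disc on $[-1/|\de|,-L]$. By contraction,
\begin{equation}\label{flat}
Y^+-Y^-=O(e^{-1/(4|\de|)})\quad\text{on }\Sigma\cap(-\Sigma).
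\end{equation}
Also by contraction, for each fixed $M>L$ and small $\de$, both values are within $2\eta e^{-(M-L)/4}$ of the value at $-L$ of the solution with $y(-M)=0$. That value is continuous at $\de=0$. So $Y^\pm$ have a common limit as $\de\to0$.

The limit gives a point of $\overline\cE$, for $a=a_t$, with $0<X<X_s$. By Lemma \ref{eye} its orbit crosses $u=\ell$, if $\ell$ is small enough. The transition map from $\tau=-L$ to $u=\ell$ is holomorphic near this point and near $\de=0$. Consequently $\chi$ extends from the two sides of $a_t$ to bounded holomorphic functions $\chi^\pm$ on $\pm\Sigma$, for small $|\de|$, and their difference obeys \eqref{flat}.

One of them vanishes on the real axis, hence identically. The other, as a function of $w=\pm1/\de$, is then exponentially small on a vertical line. By (H) it vanishes identically too. This again contradicts the choice of $a_*$.

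\underline{Case 3: $a_*=0$.} At $a=0$ we have
\[
\cG=X\big((1+\ep)S^2-\ep W^2\big),\qquad \cF=\ep\Delta+kXW,\qquad J=\begin{pmatrix}1&0\\2\ep+k&2\ep\end{pmatrix}.
\]
The line $X=0$ is invariant, and $\Gamma(0)$ lies in $X>0$.

If $m=1$, then $A(0)=2$, and $X=0$ is the fast invariant curve. So $\chi$ is defined and analytic near $a=0$, with $n=2$. As $\chi\equiv0$, we get $\varrho(0)=0$. Hence for $a=0$ there is an analytic invariant curve $S=1+s_1X+s_2X^2+\cdots$ in the slow direction. Insert it into $\cG S'=S\cF$. The terms of order $X$ give $s_1=-(2+k)$. At order $X^2$ the coefficient $s_2$ cancels, and we are left with
\[
0=2s_1^2+2s_1+1+k=(1+k)(2k+5),
\]
which is false.

If $m=2$, then $J$ is a nontrivial Jordan block at $a=0$. By (PD), the family is linear in suitable coordinates for $a$ near $0$. For small $a>0$ we have $1<A<2$, so $a$ is regular only if $\Gamma(a)$ lies on an eigenline. Letting $a\to0$ through regular values, we find that $\Gamma(0)$ lies on the eigenline of the Jordan block. That line is the only analytic invariant curve through a Jordan node, so it is the curve $X=0$. This contradicts $\Gamma(0)\subset\{X>0\}$.
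\end{proof}

\section{Proof of the main theorem}

\emph{(i).} For $a=a_\std$ the separatrix passes through $P_1$, and $\cF,\cG>0$ on it for $0<X\le X_1$. By \eqref{glue} and Lemma \ref{origin}, it gives an analytic profile with $V$ strictly increasing and $C$ strictly decreasing. The bounds on $a_\std$ and its analyticity in $\ga$ were shown after Proposition \ref{mono}.

By Proposition \ref{class}, the first sonic point of any monotone profile is $P_*(a_\std)$. A profile with this first sonic point follows the separatrix up to $P_*$. Its derivative there is nonzero and has slope $w_*$, by \eqref{glue}. Being $C^1$, it continues along the separatrix, by Lemma \ref{sep}. So it is the profile just constructed.

\emph{(ii).} This is Proposition \ref{crit}.

\emph{(iii).} If $\ga\le\ga_c$, then $a_\std\ge a_M\ge a_c$. By Proposition \ref{class}, every profile has first sonic point $P_*(a_\std)$, and the proof of (i) applies.

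\emph{(iv).} If $\ga>\ga_c$, then $a_\std<a_c$, and $\la(a)$ is strictly increasing on $[a_\std,a_c]$. By Proposition \ref{class} and the proof of (i), every exponent lies in $[\la_\std,\la(a_c))$, and $\la_\std$ has only one profile.

Let $a_\std<a<a_c$. By Lemma \ref{node}, $T(a)$ reaches $P_*$ along the slow direction, which is transverse to the sonic line. For $S<1$ close to $1$, the orbit of $-\cL$ from $(0,S)$ tends to the node. It stays in $\{X>0,\ \Delta<0\}$, by the sign of $\cG$ on $X=0$ and by \eqref{E}. It is therefore tangent to the slow direction as well. By \eqref{glue} and Lemma \ref{origin}, joining it to $T(a)$ gives a profile. Different values of $S$ give different profiles.

\emph{(v).} By Propositions \ref{alt} and \ref{nota}, there are $a_j\nearrow a_c$ for which $T(a_j)$ continues analytically through $P_*$ and passes below $\Gamma(a_j)$. By Lemmas \ref{below} and \ref{origin}, the continuation reaches the origin at $x=0$ without meeting the sonic line again. By the remark after \eqref{glue}, the result is an analytic profile with exponent $\la_j=\la(a_j)$. \qed

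\appendix
\section{Elementary inequalities}

\begin{lemma}\label{A1}
If $0<a<1/k$, then \eqref{Lam} holds.
\end{lemma}

\begin{proof}
From $ka<1$ we get $b<\frac{2k+1}{4k+1}$. Let $\ga\ge4$, that is, $k\ge\frac32$. Then $b<\frac47<\frac k{k+1}$, so $b(1+a)<W_1$. This says that $X_1<\sigma$, and it gives $\Lambda>0$ for $W\ge W_1$.

Let $k\le\frac32$. Then $b(k+1)<\frac32$, because $4k^2-6k-1<0$. Since $\ep+k\ge\ga/2$, for all $W>0$ we have
\[
\Lambda=\ep+\frac b\ga+(\ep+k)W+\frac b{\ga W}-kb(1+a)>\frac12+\sqrt{2b}-b(k+1).
\]
Finally, $\frac12+\sqrt{2b}$ is at least $\frac32$ if $b\ge\frac12$, and at least $3b$ if $b\le\frac12$.
\end{proof}

\begin{lemma}\label{A2}
If $1/\ga\le a<1/k$ and $W_1\le W\le1+a$, then $\Theta>0$.
\end{lemma}

\begin{proof}
Put $\hat a=\min\{a,1\}$. Since $\ga a\ge1$,
\[
\frac{2b-\frac12}{a}=(1-b)\frac{3\ga a-2}{4a}\ge\frac{1-b}{4a}\ge(1-b)(1-\hat a).
\]
With $\ep\ge\frac12$ this gives
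\[
\Theta\ge\frac{3+W}2-2kU+(1-b)\Big(\frac UW-\hat a\Big).
\]
If $W<1$, then $U/W\ge a$ and $kU\le W$, so $\Theta\ge\frac32(1-W)>0$. If $W\ge1$, write $U=at$ with $0\le t\le1$. Then $\hat aW-U\le\hat a(W-t)\le(1+a)(1-t)$, and so
\[
\Theta\ge2t(1-ka)+\big(2-(1-b)(1+a)\big)(1-t).
\]
This is positive, because $ka<1$ and $(1-b)(1+a)=\frac{2+2a}{2+\ga a}<2$.
\end{proof}

\begin{lemma}\label{A3}
If $t=ka\in(1/\sqrt3,1)$, then $t\log(1/t)<(1+a)\log S_1$.
\end{lemma}

\begin{proof}
The left side decreases on this interval, so it is less than $\frac{\log3}{2\sqrt3}<0.32$. We have $S_1=\frac{k+t}{k+1}\sqrt{2+1/k}$, and hence
\[
\log S_1\ge\frac{\log2}2+\frac1{2(2k+1)}-\frac{1-t}{k+t}.
\]
Multiply by $1+a=(k+t)/k$, and use $\frac{k+t}{2k+1}\ge\frac12$. This gives
\[
(1+a)\log S_1\ge\frac{\log2}2+\frac1k\Big[t\Big(1+\frac{\log2}2\Big)-\frac34\Big]>\frac{\log2}2>0.34 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
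\bibitem{Arn} V.~I. Arnold, \emph{Geometrical Methods in the Theory of Ordinary Differential Equations}, 2nd ed., Springer, 1988.
\bibitem{Bru} N.~N. Brushlinskaya, Finiteness theorem for families of vector fields in the neighborhood of a singular point of Poincar\'e type, \emph{Funct. Anal. Appl.} 5 (1971).
\bibitem{BK} K.~V. Brushlinskii and Ya.~M. Kazhdan, On auto-models in the solution of certain problems of gas dynamics, \emph{Russian Math. Surveys} 18:2 (1963), 1--22.
\bibitem{BCG} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano, Smooth imploding solutions for 3D compressible fluids, \emph{Forum Math. Pi} 13 (2025).
\bibitem{Cia} G. Cialdea, Nonlinear stability of the Guderley imploding shock wave in radial symmetry, arXiv:2610.01690.
\bibitem{CSV} G. Cialdea, S. Shkoller and V. Vicol, Classical Euler flows generate the strong Guderley imploding shock wave, arXiv:2510.19688.
\bibitem{CRS} S. Cicortas, I. Rodnianski and E. Sandine, Instability of self-similar implosions for the compressible Euler equations, arXiv:2611.07762.
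\bibitem{Dur} P.~L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.
\bibitem{Glu} A.~A. Glutsyuk, Confluence of singular points and the nonlinear Stokes phenomenon, \emph{Trans. Moscow Math. Soc.} 62 (2001).
\bibitem{Gud} G. Guderley, Starke kugelige und zylindrische Verdichtungsst\"o{\ss}e in der N\"ahe des Kugelmittelpunktes bzw. der Zylinderachse, \emph{Luftfahrtforschung} 19 (1942).
\bibitem{Hil} E. Hille, \emph{Ordinary Differential Equations in the Complex Domain}, Wiley, 1976.
\bibitem{Hun} C. Hunter, Similarity solutions for the flow into a cavity, \emph{J. Fluid Mech.} 15 (1963).
\bibitem{JLS} J. Jang, J. Liu and M. Schrecker, On self-similar converging shock waves, arXiv:2310.18483.
\bibitem{JLS2} J. Jang, J. Liu and M. Schrecker, Converging/diverging self-similar shock waves: from collapse to reflection, arXiv:2403.12247.
\bibitem{JT} H.~K. Jenssen and C. Tsikkou, On similarity flows for the compressible Euler system, \emph{J. Math. Phys.} 59 (2018).
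\bibitem{KS} K.~U. Kristiansen and P. Szmolyan, Analytic weak-stable manifolds in unfoldings of saddle-nodes, arXiv:2403.01488.
\bibitem{Laz} R.~B. Lazarus, Self-similar solutions for converging shocks and collapsing cavities, \emph{SIAM J. Numer. Anal.} 18 (1981), 316--371.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On the implosion of a compressible fluid I: smooth self-similar inviscid profiles, \emph{Ann. of Math.} 196 (2022), 567--778.
\bibitem{RT} C. Rousseau and L. Teyssier, Analytical moduli for unfoldings of saddle-node vector fields, \emph{Mosc. Math. J.} 8 (2008).
\bibitem{Sta} K.~P. Stanyukovich, \emph{Unsteady Motion of Continuous Media}, Pergamon, 1960.
\bibitem{VF} A.~V. Voloshinov and S.~V. Fal'kovich, On the question of non-uniqueness of selfsimilar solutions in the problem of a convergent shock wave, \emph{Izv. Vyssh. Uchebn. Zaved. Mat.} 1976, no.~1, 25--29.
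\bibitem{ZR} Ya.~B. Zel'dovich and Yu.~P. Raizer, \emph{Physics of Shock Waves and High-Temperature Hydrodynamic Phenomena}, Vol.~II, Academic Press, 1967.
\end{thebibliography}

\end{document}
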